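\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\col}{\mathfrak{c}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Scattering and Conservation Laws in Momentum-Preserving Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
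\maketitle

\begin{abstract}
If a cellular automaton on $\Z^D$ conserves mass and momentum, then every
finite configuration eventually breaks into finitely many gliders which never
meet again. We prove this, and use it to determine all conservation laws of
lattice gas automata. The laws may have any finite or infinite range, and may
depend on position and time.

For every collision rule which is nearest-neighbour, or conserves kinetic
energy, or satisfies a weaker nondegeneracy condition, each conservation law
is a sum of one-particle terms, apart from the contribution of velocities
which never scatter. In particular, the only bounded laws of the FHP gas are
combinations of mass, momentum and the three staggered momenta, and the
stationary Gibbs measures of the reversible HPP and FHP gases are
Fermi--Dirac product measures.
\end{abstract}

Let $\A$ be a finite set, and give $\Z^D$ the supremum norm. A {\bf cellular
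automaton} (CA) of radius $B\geq1$ is a shift-commuting map
$\F:\A^{\Z^D}\to\A^{\Z^D}$ such that $\F(\ba)_z$ depends only on the states
$a_y$ with $|y-z|\leq B$. Let $\phi:\A\to\N$ vanish on exactly one state, the
{\bf vacuum}. A configuration $\ba$ is {\bf finite} if its {\bf support}
$\supp\ba=\{z\,;\,\phi(a_z)>0\}$ is finite. Its {\bf mass} and {\bf moment}
are then
\[
M(\ba)=\sum_z\phi(a_z),\qquad X(\ba)=\sum_z\phi(a_z)\,z .
\]
If $M\circ\F=M$, then $\F$ is {\bf particle-preserving}, in the terminology
of Pivato \cite{Pivato}, and the {\bf momentum} of $\ba$ is
$P(\ba)=X(\F\ba)-X(\ba)$. If also $P\circ\F=P$, then $\F$ is a
{\bf momentum-preserving} CA (MPCA). Thus, in an MPCA, the centre of mass of
each finite configuration moves at constant velocity. Momentum preservation in
one dimension is studied in \cite{MBG}.

\begin{ex}\label{ex:gas}
Let $\V\subset\Z^D$ be a finite set of {\bf velocities}, and let $\A$ be the
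set of subsets of $\V$, with $\phi(S)=|S|$. A configuration is then a set of
{\bf particles} $(z,v)\in\Z^D\times\V$. A {\bf collision rule} is any map
$\col:\A\to\A$ such that
\[
|\col(S)|=|S|\qquad\mbox{and}\qquad\sum_{v\in\col(S)}v=\sum_{v\in S}v .
\]
The associated {\bf lattice gas} is the MPCA
\[
\F(\ba)=\{(z+v,v)\;;\;z\in\Z^D,\ v\in\col(a_z)\}.
\]
The standard examples are the HPP gas on the square lattice \cite{HPP}, the
FHP gases on the triangular lattice \cite{FHP,Six}, and the four-dimensional
FCHC gas \cite{Six}. In suitable coordinates, all have
$\V\subset\{-1,0,1\}^D$. One obtains more general MPCA by allowing several
species of particle which fuse, split, or exchange momentum at a distance.
\end{ex}

Write $\dist(\bb,\bc)$ for the distance between the supports of $\bb$ and
$\bc$ (infinite if one is empty). If the supports are disjoint, write
$\bb\sqcup\bc$ for the superposition. Let $\cZ$ be a Hausdorff topological
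abelian group, such as $\R$, $\Z$ or $\Z/2$. A {\bf conservation law} of $\F$
is a sequence $H=(H_t)_{t\in\Z}$ of $\cZ$-valued functions on finite
configurations, vanishing on the vacuum, such that:
\begin{description}
\item[(L1)] $H_{t+1}(\F\ba)=H_t(\ba)$ for all $t$ and all finite $\ba$.
\item[(L2)] If $\bb_n,\bc_n$ have bounded mass and
$\dist(\bb_n,\bc_n)\to\infty$, then, for any times $t_n$,
\[
H_{t_n}(\bb_n\sqcup\bc_n)-H_{t_n}(\bb_n)-H_{t_n}(\bc_n)\longrightarrow0 .
\]
\end{description}
Condition {\bf(L2)} is a lattice version of Gurevich's {\em asymptotic
additivity} \cite{Gur89}. No rate of convergence is required. We call $H$
{\bf homogeneous} if it is shift-invariant and independent of $t$.

\begin{ex}\label{ex:laws}
(a) The single-site laws of \cite{Pivato} and the finite-range laws of
\cite{HT}, normalized to vanish on the vacuum, are homogeneous conservation
laws. So is the energy of any shift-invariant, absolutely summable interaction
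which $\F$ conserves.

(b) Suppose a single function $H_0$ vanishes on the vacuum and satisfies
{\bf(L2)}, and $H_0\circ\F^p=H_0$ for some $p\geq1$. Then
$H_t=H_0\circ\F^{\,j}$, where $0\leq j<p$ and $j\equiv-t\pmod p$, is a
conservation law.
\end{ex}

Pivato \cite{Pivato} ends with three problems. The first concerns
displacement representations (see \cite{KT08}), and is not treated here. The
second asks for the hydrodynamics of a conserved quantity. The third asks for
a framework in which to study stable, molecule-like clusters of particles. We
give such a framework for MPCA, and use it to answer a question on which the
hydrodynamics depends: {\em which quantities are conserved?}

The derivation of fluid equations from a lattice gas \cite{FHP,Six} assumes
that the list of conserved quantities is known. The original list was
incomplete. Zanetti \cite{Zanetti} found three further laws of the FHP gas,
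the {\em staggered momenta}, and showed that they change the macroscopic
equations. Methods for finding such `spurious invariants' were developed in
\cite{dHQL,Bernardin}, but they apply to quantities which are linear in the
occupation numbers. The tests of \cite{HT,Pivato} detect nonlinear laws, but
only one range at a time, and for general CA it is undecidable whether a
nontrivial law of some range exists \cite{FKT}. Kari and Taati \cite{KT15}
treat all ranges at once for two classes of chaotic CA, which turn out to
conserve nothing, and Shiraishi \cite{Shiraishi} does so for a quantum spin
chain. For Hamiltonian particles in the continuum, the corresponding problem
was studied by Gurevich and Suhov \cite{GS,Gur89,Gur92}. To our knowledge, the
nonlinear conservation laws had not been determined for any of the standard
lattice gases.

In \S\ref{S:complete}, we prove that every finite configuration of every MPCA
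resolves into gliders (Theorem \ref{complete}). A conservation law is
therefore determined by its values on gliders, and these values must balance
in every reaction. In \S\ref{S:flocks}, we identify the gliders of a lattice
gas, and in \S\ref{S:shatter} we show how to break them apart. This yields our
main result, the classification of conservation laws in \S\ref{S:class}
(Theorem \ref{main}). In \S\ref{S:FHP} we make the classification explicit for
the FHP gas, while in \S\ref{S:Gibbs} we determine the stationary Gibbs
measures. Reversibility is assumed only in \S\ref{S:Gibbs}. The use of
scattering to restrict conserved quantities is an old idea, best known from
\cite{CM}. The difficulty on a lattice is that there are only finitely many
velocities, so that outgoing particles need not separate from one another.

\section{Asymptotic Completeness}\label{S:complete}

Throughout this section, $\F$ is an MPCA of radius $B$. A {\bf part} of a
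finite configuration $\ba$ is a nonvacuum configuration $\bb$ such that
$\ba=\bb\sqcup\bc$ for some $\bc$, possibly the vacuum. A {\bf glider} is a
finite nonvacuum configuration $\bg$ such that, for some $p\geq1$, $\F^p\bg$
is the translate of $\bg$ by a vector $s$. Its {\bf velocity} is $s/p$. A
glider may be stationary, and its support need not be connected.

Since $\F$ fixes the vacuum, every site of $\supp\F\ba$ is within distance $B$
of $\supp\ba$, and
\begin{equation}\label{split}
\dist(\bb,\bc)>2B\quad\Longrightarrow\quad\F(\bb\sqcup\bc)=\F\bb\sqcup\F\bc .
\end{equation}
Conservation of mass gives a similar statement backwards in time; compare
\cite[\S3]{Pivato}.

\begin{lem}\label{back}
If $\ba$ is finite and $\F\ba=\bb'\sqcup\bc'$ with $\dist(\bb',\bc')>4B$, then
$\ba=\bb\sqcup\bc$, where $\F\bb=\bb'$ and $\F\bc=\bc'$.
\end{lem}

\begin{proof}
Let $z\in\supp\ba$. Emptying the site $z$ lowers the mass of $\F\ba$, but
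changes $\F\ba$ only within distance $B$ of $z$. Hence $z$ is within distance
$B$ of $\supp\F\ba$.

Let $\bb$ consist of the sites of $\ba$ within distance $B$ of $\supp\bb'$,
and define $\bc$ likewise. Then $\ba=\bb\sqcup\bc$ and $\dist(\bb,\bc)>2B$, so
$\F\bb\sqcup\F\bc=\bb'\sqcup\bc'$. The support of $\F\bb$ lies within distance
$2B$ of $\supp\bb'$, so it misses $\supp\bc'$. Likewise $\supp\F\bc$ misses
$\supp\bb'$.
\end{proof}

Fix $N\geq1$ and a coordinate function $\ell$ on $\R^D$, and let
$\Lambda=N+4B+2$. If $1\leq M(\ba)\leq N$, define the {\bf score} of a part
$\bb$ of $\ba$ to be
\[
s(\bb)=\frac{\ell(X(\bb))}{M(\bb)}+\Lambda^{M(\bb)} .
\]
A {\bf leader} of $\ba$ is a part with maximal score. The device of maximizing
over clusters, with a bonus which grows rapidly with the cluster, is adapted
from the work of Graf \cite{Graf} and Derezi\'nski \cite{Der} on $N$-body
scattering.

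\begin{lem}\label{leader}
Let $\ba=\bb\sqcup\bc$, where $\bb$ is a leader. Then $\ell$ varies by at most
$N\Lambda^N$ on $\supp\bb$, and $\dist(\bb,\bc)>4B$.
\end{lem}

\begin{proof}
Let $m=M(\bb)$, and let $h$ be the maximum of $\ell$ on $\supp\ba$. A single
site where this maximum is attained has score at least $h$, so $s(\bb)\geq h$.
In other words,
\[
\sum_z\phi(b_z)\,\bigl(h-\ell(z)\bigr)\ \leq\ m\Lambda^m .
\]
All terms are nonnegative, so $h-N\Lambda^m\leq\ell\leq h$ on $\supp\bb$. This
proves the first assertion.

Suppose a site of $\supp\bc$ is within distance $4B$ of $\supp\bb$. Adjoining
it to $\bb$ gives a part of mass at least $m+1$, whose score is at least
\[
h-N\Lambda^m-4B+\Lambda^{m+1}\ >\ h+\Lambda^m\ \geq\ s(\bb).
\]
This is a contradiction.
\end{proof}

\begin{thm}\label{complete}
Let $\F$ be any MPCA on $\Z^D$, and let $\ba$ be a finite nonvacuum
configuration. There are $T\geq0$ and gliders $\bg_1,\ldots,\bg_m$, with
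distinct velocities, such that for all $n\geq0$,
\[
\F^{T+n}\ba\ =\ \F^n\bg_1\sqcup\cdots\sqcup\F^n\bg_m ,
\]
and $\dist(\F^n\bg_i,\F^n\bg_j)>2B$ whenever $i\neq j$.
\end{thm}

\begin{proof}
Gliders which have the same velocity and always stay more than $2B$ apart form
a single glider, by (\ref{split}). So we may ignore the requirement of
distinct velocities. We use induction on $N=M(\ba)$.

Fix a coordinate $\ell$. Let $\ba^t=\F^t\ba$, and let $f_t$ be the score of a
leader of $\ba^t$. Suppose $t\geq1$, and let $\bb$ be any leader of $\ba^t$.
By Lemmas \ref{leader} and \ref{back}, $\bb=\F\bb^-$ for some part $\bb^-$ of
$\ba^{t-1}$. By Lemma \ref{leader} and (\ref{split}), $\bb^+=\F\bb$ is a part
of $\ba^{t+1}$. These three parts have the same mass, and
$X(\bb^-)+X(\bb^+)=2X(\bb)$ by conservation of momentum. Thus
\begin{equation}\label{convex}
f_{t-1}+f_{t+1}\ \geq\ s(\bb^-)+s(\bb^+)\ =\ 2s(\bb)\ =\ 2f_t .
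\end{equation}
Hence the increments $f_{t+1}-f_t$ are nondecreasing. They are bounded above,
because $f_t\leq Bt+O(1)$, and they lie in $\frac1{N!}\Z$. So they are
eventually constant.

Thus there is $T$ such that (\ref{convex}) is an equality for all $t\geq T$.
Equality forces $s(\bb^+)=f_{t+1}$. In other words, {\em from time $T$ on, the
image of a leader is a leader}. Write $\ba^T=\bb\sqcup\bc$, where $\bb$ is a
leader. By Lemma \ref{leader}, (\ref{split}) and induction on $n$,
\[
\ba^{T+n}=\F^n\bb\sqcup\F^n\bc\quad\mbox{and}\quad
\dist(\F^n\bb,\F^n\bc)>4B\qquad\mbox{for all }n\geq0 .
\]
If $\bc$ is not the vacuum, then $\bb$ and $\bc$ both have mass less than $N$,
and we apply the induction hypothesis to each.

Otherwise, $\ba^t$ is its own leader for all $t\geq T$, so its width in the
coordinate $\ell$ is bounded. If this happens for all $D$ coordinates, then
only finitely many configurations occur in the orbit, up to translation. One
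of them occurs twice, and is therefore a glider.
\end{proof}

\begin{cor}\label{decide}
Given an MPCA and a finite configuration $\ba$, one can compute, for each
nonvacuum state $q$, a description of $\{(t,z)\,;\,(\F^t\ba)_z=q\}$ as a
finite union of points and arithmetic progressions. In particular, it is
decidable whether a given finite pattern ever appears in the orbit of $\ba$.
\end{cor}

\begin{proof}
A proposed time $T$, decomposition of $\F^T\ba$, and common period for the
pieces can be checked against Theorem \ref{complete} by a finite computation,
since along each residue class of times the pieces move by fixed translations.
So exhaustive search finds one. The occurrence of a pattern is then a sentence
of Presburger arithmetic.
\end{proof}

By contrast, a reversible particle-preserving CA can simulate any reversible
two-counter machine with a finite configuration \cite{Morita}. So momentum is
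essential in Theorem \ref{complete}. The FHP gas is also computationally
universal \cite{SS}; Corollary \ref{decide} shows that this requires
infinitely many particles.

We can now describe the `chemistry' of an MPCA. A {\bf trajectory} is a
sequence $(\ba^t)_{t\in\Z}$ of finite nonvacuum configurations with
$\ba^{t+1}=\F\ba^t$. A {\bf molecule} is a trajectory $\gamma=(\bg^t)$ which
is periodic up to a fixed translation. Any glider, placed at any time, extends
to a molecule. If $H$ is a conservation law, then $H[\gamma]=H_t(\bg^t)$ does
not depend on $t$.

A {\bf reaction} is a trajectory which, for all sufficiently negative $t$, is
a superposition of molecules with distinct velocities, called its
{\bf reactants}. By Theorem \ref{complete}, for all large $t$ it is again a
superposition of molecules with distinct velocities, called its
{\bf products}.

\begin{cor}\label{chem}
Let $H$ be a conservation law of an MPCA.
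\begin{enumerate}
\item If $H[\gamma]=0$ for every molecule $\gamma$, then $H=0$.
\item In every reaction, the sum of $H[\gamma]$ over the reactants equals the
sum over the products.
\end{enumerate}
\end{cor}

\begin{proof}
Start a finite configuration $\ba$ at time $t$, and let $\gamma_i=(\bg_i^n)$
be the molecules into which it resolves. By {\bf(L1)}, for all large $n$,
\[
H_t(\ba)-\sum_iH[\gamma_i]\ =\
H_n(\bg_1^n\sqcup\cdots\sqcup\bg_m^n)-\sum_iH_n(\bg_i^n).
\]
The velocities are distinct, so the right side tends to $0$ by {\bf(L2)}. The
left side does not depend on $n$, so $H_t(\ba)=\sum_iH[\gamma_i]$. This proves
{\bf Part 1}. In a reaction, the same argument applies as $n\to-\infty$, which
proves {\bf Part 2}.
\end{proof}

\section{The Molecules of a Lattice Gas}\label{S:flocks}

From now on, $\F$ is a lattice gas, as in Example \ref{ex:gas}. Note that
$\col$ fixes every set with at most one element. So if $C\subset\Z^D$ is
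finite and nonempty, and $v\in\V$, then $\bg^t=(C+tv)\times\{v\}$ is a
molecule. We call it the {\bf flock} $(C,v)$; its {\bf size} is $|C|$.

We need two convexity properties. Arguments of this kind are classical in the
study of collisions between hard or repelling particles \cite{Vas,Illner}.

\begin{lem}\label{virial}
Let $(\ba^t)$ be a trajectory and let $\ell:\R^D\to\R$ be linear. Define
\[
Q_t=\sum_{(z,v)\in\ba^t}\ell(z)^2,\qquad
E_t=\sum_{(z,v)\in\ba^t}\ell(v)^2,\qquad
m_t=\min_{(z,v)\in\ba^t}\ell(z).
\]
\begin{enumerate}
\item $Q_{t+1}-2Q_t+Q_{t-1}=E_t+E_{t+1}$.
\item $m_{t+1}-m_t\leq m_t-m_{t-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S=a^t_z$. The particles at $z$ come from the sites $z-v$, $v\in S$, and
go to the sites $z+v'$, $v'\in\col(S)$.

{\bf Part 1:} Their contribution to the left side is
\[
\sum_{v'\in\col(S)}\ell(z+v')^2-2|S|\,\ell(z)^2+\sum_{v\in S}\ell(z-v)^2
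\ =\ \sum_{v'\in\col(S)}\ell(v')^2+\sum_{v\in S}\ell(v)^2 ,
\]
since $\col$ conserves mass and momentum. Now sum over $z$.

{\bf Part 2:} Choose an occupied site $z$ with $\ell(z)=m_t$. The function
$\ell$ has the same average on $S$ and on $\col(S)$, so
\[
m_{t+1}-m_t\ \leq\ \min_{v'\in\col(S)}\ell(v')\ \leq\
\max_{v\in S}\ell(v)\ \leq\ m_t-m_{t-1}.\qedhere
\]
\end{proof}

\begin{prop}\label{flocks}
Every molecule of a lattice gas is a flock.
\end{prop}

\begin{proof}
Let $(\bg^t)$ be a molecule with $N$ particles and mean velocity $\bar v$. For
any $\ell$, the quantity $Q_t-\ell(X(\bg^t))^2/N$ is unchanged by
translations, and so is periodic in $t$. By Lemma \ref{virial}, its second
difference is
\[
\sum_{(z,v)\in\bg^t}\ell(v-\bar v)^2+\sum_{(z,v)\in\bg^{t+1}}\ell(v-\bar v)^2 .
\]
A periodic convex sequence is constant, so every term vanishes. Since $\ell$
is arbitrary, every particle has velocity $\bar v$.
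\end{proof}

\section{Shattering a Flock}\label{S:shatter}

A velocity $v$ is {\bf inert} if $(v\in S)\iff(v\in\col(S))$ for all
$S\subset\V$. Otherwise it is {\bf active}. A {\bf partner} of $v$ is a
velocity $w\neq v$ such that $\col\{v,w\}\neq\{v,w\}$. In this case
$\col\{v,w\}=\{w',w''\}$, where $v,w,w',w''$ are distinct because
$w'+w''=v+w$. The partner is {\bf oblique} if these four points are not
collinear. We call the gas {\bf nondegenerate} if every velocity which has a
partner has an oblique partner.

\begin{ex}\label{ex:nondeg}
(a) If $\V$ contains no four collinear points, then {\em every} collision rule
on $\V$ is nondegenerate. This covers every nearest-neighbour gas, meaning
$\V\subset\{-1,0,1\}^D$.

(b) For arbitrary $\V$, every collision rule which conserves the kinetic
energy $\sum_{v\in S}\|v\|^2$ of some Euclidean norm is nondegenerate. Indeed,
an unordered pair of points on a line is determined by its sum and its sum of
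squares.
\end{ex}

\begin{prop}\label{shatter}
In a nondegenerate lattice gas, let $(C,v)$ be a flock of size $k\geq2$, where
$v$ is active. Then $(C,v)$ is a reactant or a product of a reaction in which
all the other reactants and products have size less than $k$.
\end{prop}

In the main case, we fire one particle at the flock. This may start a long
cascade of collisions, and we know nothing about $\col$ on large sets. We do
not follow the cascade. Instead, Theorem \ref{complete} tells us that it ends,
and Lemma \ref{virial} relates its outcome to its first step.

\begin{proof}
The change of frame $(t,z,w)\mapsto(t,z-tv,w-v)$ carries trajectories to those
of a lattice gas with velocity set $\V-v$, and preserves all our hypotheses.
So we assume $v=0$. Let $\W$ be the set of partners of $0$.

\medskip\noindent
{\bf Case 1:} ($\W=\emptyset$)\quad
Choose $S$ so that $0$ lies in exactly one of $S$ and $\col(S)$, and choose
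$p\in C$. Let $\ba^t$ consist of resting particles on $C\setminus\{p\}$,
together with the particles $(p+tw,w)$, where $w$ ranges over $S$ if $t\leq0$,
and over $\col(S)$ if $t>0$. When $t\neq0$, each site holds at most one moving
particle. Since $\W=\emptyset$, its state is fixed by $\col$. Thus $(\ba^t)$
is a reaction. One side consists of $(C,0)$ and single particles, and the
other of $(C\setminus\{p\},0)$ and single particles.

\medskip\noindent
{\bf Case 2:} ($\W\neq\emptyset$)\quad
A {\bf shot} is a pair $(w,p)\in\W\times C$ such that $p-nw\notin C$ for all
integers $n\geq1$. It defines a reaction, by
\[
\ba^t=(C\times\{0\})\cup\{(p+tw,w)\}\quad(t\leq0),\qquad
\ba^t=\F^t\ba^0\quad(t>0).
\]
Write $\col\{0,w\}=\{w',w''\}$. Then $w'+w''=w$, and $w$ is oblique exactly
when $w'$ and $w''$ are linearly independent. Also,
\begin{equation}\label{timeone}
\ba^1=\bigl((C\setminus\{p\})\times\{0\}\bigr)\cup\{(p+w',w'),\ (p+w'',w'')\}.
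\end{equation}
Say the shot {\bf fails} if some product has size at least $k$. We suppose
that every shot fails, and derive a contradiction.

\begin{claim}\label{c1}
For any shot $(w,p)$, there is $y\in\{w',w''\}$ such that $y\in\W$ and
$p+ny\in C$ for some $n\geq1$.
\end{claim}

Otherwise the two moving particles in (\ref{timeone}) travel freely forever.
They never meet each other, and their meetings with resting particles have no
effect. The products then have sizes $k-1$, $1$ and $1$, so the shot does not
fail. This proves Claim \ref{c1}.

\begin{claim}\label{c2}
Let $(w,p)$ be a shot with $w$ oblique, and let $\Pi$ be the plane spanned by
$w'$ and $w''$. Then $C\subset p+\Pi$. Moreover, there is a linear functional
$\lambda$ which is positive on $w'$, on $w''$, and on $r-p$ for every
$r\in C\setminus\{p\}$.
\end{claim}

The products are flocks, by Proposition \ref{flocks}. Since the shot fails, at
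all large times $k$ particles have some velocity $u$, and the remaining one
has some velocity $u'$, possibly equal to $u$. By conservation of momentum,
$ku+u'=w$.

Let $\ell$ be a linear functional vanishing on $u$ and $u'$, and hence on $w$.
The sequence $Q_t$ of Lemma \ref{virial} is constant for $t\leq0$, constant
for large $t$, and convex. So it is constant, and $E_1=0$. That is,
$\ell(w')=\ell(w'')=0$. It follows that $\Pi$ lies in the span of $u$ and
$u'$, so that $u,u'$ is a basis of $\Pi$.

Now let $\lambda$ be any linear functional with $\lambda(u)=\lambda(u')=1$,
and let $m_t$ be its minimum on $\supp\ba^t$. For large $t$ we have
$m_{t+1}-m_t=1$. By {\bf Part 2} of Lemma \ref{virial}, $m_1\geq m_0+1$. The
sites of $C\setminus\{p\}$ are still occupied at time $1$, so none of them
attains $m_0$. Thus $m_0=\lambda(p)$, and (\ref{timeone}) gives
\[
\lambda(w')\geq1,\qquad\lambda(w'')\geq1,\qquad
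\lambda(r-p)\geq1\quad\mbox{for all }r\in C\setminus\{p\}.
\]
These inequalities persist when we add to $\lambda$ any functional vanishing
on $\Pi$. Hence $r-p\in\Pi$. This proves Claim \ref{c2}.

\medskip
Let $w\in\W$ be oblique. There is a shot with velocity $w$, because $C$ is
finite. So $C-C\subset\Pi$ by Claim \ref{c2}. Choose an area form $\det$ on
$\Pi$, and label the outgoing velocities so that
\[
\det(w,w')\ =\ -\det(w,w'')\ >\ 0 .
\]
Call $p\in C$ {\bf leftmost} for $w$ if $(w,p)$ is a shot and
$\det(w,r-p)\leq0$ for all $r\in C$. Such a point exists: take the first point
of $C$ on the appropriate supporting line parallel to $w$. Define
{\bf rightmost} by the opposite inequality.

If $q$ is rightmost, then $q+nw''\notin C$ for all $n\geq1$. So Claim \ref{c1}
shows that
\begin{equation}\label{again}
w'\in\W,
\end{equation}
and that $w'$ is parallel to a nonzero element of $C-C$. Using a leftmost
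point, we see that the same is true of $w''$. Hence $\Pi$ is the span of
$C-C$. In particular, $\Pi$ is the same for all oblique partners, and we use
the same area form for all of them.

\begin{claim}\label{c3}
If $w$ is oblique and $p$ is leftmost for $w$, then $\det(w',r-p)<0$ for all
$r\in C\setminus\{p\}$. Furthermore, $w'$ is oblique and $p$ is leftmost for
$w'$.
\end{claim}

Write $r-p=\alpha w'+\beta w''$. Then
$0\geq\det(w,r-p)=(\alpha-\beta)\det(w,w')$, so $\alpha\leq\beta$. If
$\beta\leq0$, then $\lambda(r-p)\leq0$, contrary to Claim \ref{c2}. Thus
$\beta>0$, and
\[
\det(w',r-p)\ =\ \beta\det(w',w'')\ =\ -\beta\det(w,w')\ <\ 0 .
\]
In particular, the line $p+\R w'$ meets $C$ only at $p$. By (\ref{again}),
$(w',p)$ is a shot. If $w'$ were not oblique, then both outgoing particles of
this shot would travel along that line, contrary to Claim \ref{c1}. This
proves Claim \ref{c3}.

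\medskip
By nondegeneracy, there is an oblique $w_0\in\W$. Let $p$ be leftmost for
$w_0$, and fix $r\in C\setminus\{p\}$. By Claim \ref{c3}, we can define
$w_{i+1}=w_i'\in\W$ for all $i\geq0$, and
\[
\det(w_i,w_{i+1})>0,\qquad\det(w_{i+1},r-p)<0 .
\]
Thus $w_1,w_2,\ldots$ lie in one open half-plane of $\Pi$, and turn strictly
to the left at each step. They are therefore all distinct. This is impossible,
because $\W$ is finite.
\end{proof}

\section{Classification of Conservation Laws}\label{S:class}

A {\bf collision invariant} is a function $h:\V\to\cZ$ such that
$\sum_{v\in S}h(v)=\sum_{v\in\col(S)}h(v)$ for all $S$. Suppose the functions
$h_t:\Z^D\times\V\to\cZ$ satisfy, for all $t$, $z$ and $v$,
\begin{equation}\label{linear}
h_{t+1}(z+v,v)=h_t(z,v),\qquad h_t(z,\cdot)\mbox{ is a collision invariant.}
\end{equation}
Then $L_t(\ba)=\sum_{(z,v)\in\ba}h_t(z,v)$ is a conservation law. We call such
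laws {\bf linear}.

Let $\ba[v]$ be the set of particles of $\ba$ with velocity $v$. If $v$ is
inert, then $(\F\ba)[v]$ is just $\ba[v]$ translated by $v$. So an inert
velocity supplies many nonlinear laws, such as the number of pairs in $\ba[v]$
with a given separation. Our main theorem says that this is the only source of
nonlinear laws.

\begin{thm}\label{main}
Let $H$ be any conservation law of a nondegenerate lattice gas on $\Z^D$.
There is a linear law $L$ such that, for all $t$ and all finite $\ba$,
\[
H_t(\ba)\ =\ L_t(\ba)+\sum_{v\ \mathrm{inert}}H_t(\ba[v]).
\]
In particular, if no velocity is inert, then every conservation law is linear,
and the homogeneous laws are exactly the sums $\sum_{(z,v)\in\ba}h(v)$, where
$h$ is a collision invariant.
\end{thm}

\begin{proof}
Let $h_t(z,v)=H_t(\{(z,v)\})$. The first condition in (\ref{linear}) follows
from {\bf(L1)}. For the second, fix $t$, $z$ and a nonempty $S\subset\V$.
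There is a reaction in which single particles with the velocities in $S$ meet
at $z$ at time $t$, and leave with the velocities in $\col(S)$. Apply
{\bf Part 2} of Corollary \ref{chem} to it.

An inert velocity contributes equally to both sides of each collision
identity. So (\ref{linear}) still holds if we replace $h_t(z,v)$ by $0$ for
all inert $v$. Let $L$ be the resulting linear law. If $v$ is inert, then
$(\F\ba)[v]=\F(\ba[v])$, so $\ba\mapsto H_t(\ba[v])$ is also a conservation
law. Thus
\[
K_t(\ba)=H_t(\ba)-L_t(\ba)-\sum_{v\ \mathrm{inert}}H_t(\ba[v])
\]
is a conservation law. It vanishes on all flocks of size $1$, and on all
flocks with inert velocity.

Let $k\geq2$, and suppose $K$ vanishes on all flocks of size less than $k$. By
Proposition \ref{shatter} and {\bf Part 2} of Corollary \ref{chem}, it
vanishes on all flocks of size $k$ with active velocity. By induction, $K$
vanishes on all flocks. These are all the molecules, by Proposition
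\ref{flocks}, so $K=0$ by {\bf Part 1} of Corollary \ref{chem}.
\end{proof}

Thus, when no velocity is inert, one finds the homogeneous laws of all ranges
by solving $2^{|\V|}$ linear equations in $|\V|$ unknowns. In particular, they
are all single-site laws of the kind characterized in \cite{Pivato}.

\begin{ex}
(a) In the HPP gas, $\V=\{\pm(1,0),\pm(0,1)\}$, and $\col$ exchanges the two
head-on pairs and fixes all other sets. Every velocity is active, and the real
collision invariants are the affine functions. So every homogeneous real
conservation law is a combination of mass and momentum.

(b) Conservation of momentum cannot be omitted. On the same $\V$, let $\col$
rotate every set through a right angle. This conserves mass and kinetic
energy, and every velocity is active. But $\F^4$ is the identity, so Example
\ref{ex:laws}(b) gives nonlinear laws of every range.
\end{ex}

Lattice gases are simulated on finite tori. There, Theorem \ref{main} excludes
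nonlinear invariants of range up to a fixed fraction of the size of the
system.

\begin{cor}\label{torus}
Let $\F$ be a nondegenerate lattice gas of radius $B$ with no inert velocity,
and let $\widetilde\F$ be the induced CA on $(\Z/n)^D$. Let
$\widetilde H=\sum_zf_z$, where each $f_z$ is an arbitrary $\cZ$-valued
function of the sites within distance $R$ of $z$. If
$\widetilde H\circ\widetilde\F^p=\widetilde H$ for some $p\geq1$, and
$n>4(R+pB)$, then $\widetilde H$ is a constant plus a sum of one-particle
terms.
\end{cor}

\begin{proof}
We use the finitary argument of \cite[\S1]{Pivato}. Normalize each $f_z$ to
vanish on the vacuum, extend the family periodically, and let
$H_0=\sum_{z\in\Z^D}f_z$. When one site is altered, the change in
$H_0\circ\F^p-H_0$ depends only on the ball of radius $2(R+pB)$ about that
site. This ball embeds in the torus, where the corresponding change is zero.
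Building a finite configuration from the vacuum site by site, we get
$H_0\circ\F^p=H_0$.

By Example \ref{ex:laws}(b) and Theorem \ref{main}, adding a particle $(z,v)$
changes $H_0$ by an amount independent of the other particles. By the same
comparison, this is also true of $\widetilde H$.
\end{proof}

\section{The FHP Gas}\label{S:FHP}

Identify the triangular lattice with $\Z^2$, so that its six unit vectors are
\[
e_0=(1,0),\qquad e_1=(0,1),\qquad e_2=(-1,1),\qquad e_{j+3}=-e_j .
\]
Then $e_{j-1}+e_{j+1}=e_j$, with indices modulo $6$. By an {\bf FHP gas} we
mean a lattice gas whose velocities are these six vectors, and possibly $0$,
and whose real collision invariants are exactly the affine functions. The last
condition holds whenever $\col$ includes the usual collisions \cite{FHP,Six}:
\[
\{e_j,e_{j+3}\}\mapsto\{e_{j+1},e_{j+4}\},\qquad
\{e_0,e_2,e_4\}\mapsto\{e_1,e_3,e_5\},
\]
and, if $0\in\V$, $\{0,e_j\}\mapsto\{e_{j-1},e_{j+1}\}$.

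For $j=0,1,2$, let $\chi_j(t,z)=(-1)^{t+\det(e_j,z)}$. The function
$\chi_j(t,z)\det(e_j,v)$ satisfies (\ref{linear}), and the resulting linear
law is Zanetti's $j$th {\bf staggered momentum} \cite{Zanetti}. Call a real
conservation law {\bf bounded} if its values on single particles are bounded
uniformly in position and time. This excludes laws such as angular momentum,
which are still covered by Theorem \ref{main}.

\begin{cor}\label{fhp}
The bounded real conservation laws of an FHP gas form a six-dimensional space.
It is spanned by mass, the two components of momentum, and the three staggered
momenta.
\end{cor}

\begin{proof}
The gas is nondegenerate by Example \ref{ex:nondeg}(a). No velocity is inert,
since its indicator function would be a collision invariant which is not
affine. So every law is linear. It remains to solve (\ref{linear}). The answer
is known \cite{Zanetti,dHQL}, and we include a short derivation.

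We have $h_t(z,v)=\alpha(t,z)+\beta(t,z)\cdot v$, with $\alpha,\beta$ bounded
on $\Z^3$. Their Fourier transforms are distributions on the torus of
characters of $\Z^3$; let $\chi$ lie in the support of one of them. For fixed
$v$, the function $h_t(z,v)$ is invariant under translation by $(1,v)$, so its
transform is supported on the characters equal to $1$ at $(1,v)$. Any three of
the $e_j$ are affinely independent, so $\alpha$ and $\beta$ are linear
combinations of the three corresponding functions. Hence $\chi(1,e_j)=1$ for
at least four values of $j$.

If three of these values are consecutive, then the corresponding vectors
$(1,e_j)$ generate $\Z^3$, and $\chi=1$. Otherwise, the two omitted velocities
are $\pm e_j$ for some $j\in\{0,1,2\}$. The other four vectors generate the
kernel of $\chi_j$, so $\chi\in\{1,\chi_j\}$.

A function whose transform has finite support is a combination of characters
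with polynomial coefficients, and if it is bounded, the coefficients are
constant. Thus
\[
h_t(z,v)=g(v)+\sum_{j=0}^2\chi_j(t,z)\,g_j(v),
\]
with $g$ and $g_j$ affine. Since $\chi_j(1,\pm e_j)=-1$, equation
(\ref{linear}) forces $g_j(\pm e_j)=0$. So $g_j$ is a multiple of
$\det(e_j,\cdot)$. The six laws are independent because distinct characters
are.
\end{proof}

In simulations, the sense of rotation in a head-on collision is often random.
A quantity which is conserved for every outcome is also conserved when the
sense is fixed, so Corollary \ref{fhp} covers this model as well.

\section{Stationary Gibbs Measures}\label{S:Gibbs}

Call an element $\xi=(z,v)$ of $\Z^D\times\V$ a {\bf channel}. We say that a
probability measure $\mu$ on $\A^{\Z^D}$ is {\bf Gibbs} if the conditional
probability that $\xi$ is occupied, given all other channels, has a version
$1/(1+e^{\delta_\xi(\ba)})$, where the functions $\delta_\xi$ are uniformly
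bounded and
\begin{equation}\label{quasi}
\lim_{R\to\infty}\ \sup_{\xi=(z,v)}\ \sup\bigl\{|\delta_\xi(\ba)-\delta_\xi(\bb)|\;;\;
a_y=b_y\mbox{ for }|y-z|\leq R\bigr\}\ =\ 0 .
\end{equation}
This includes every Gibbs measure of every shift-invariant, absolutely
summable interaction, at any temperature. The measure itself need not be
shift-invariant. For bounded $h:\Z^D\times\V\to\R$, the {\bf Fermi--Dirac}
measure $\mu_h$ occupies the channels independently, with probabilities
$1/(1+e^{h(\xi)})$. These are the equilibria used in \cite{HPP,Six}.

The passage from invariant Gibbs measures to conservation laws is known in
general form for CA \cite{KT15}, and for Hamiltonian dynamics \cite{Gur92}. We
give a direct argument for the version we need.

\begin{thm}\label{gibbs}
Let $\F$ be a nondegenerate lattice gas with no inert velocity, whose
collision rule is bijective. Let $\mu$ be a Gibbs measure and let $p\geq1$.
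The following are equivalent:
\begin{enumerate}
\item $\F^p\mu=\mu$.
\item $\mu=\mu_{h_0}$, where $(h_t)$ is a bounded real solution of
{\rm(\ref{linear})} with $h_p=h_0$.
\end{enumerate}
\end{thm}

\begin{proof}
$(2\Longrightarrow1)$: At each site, $\col$ permutes the states and preserves
their $\mu_{h_t}$-probabilities. The motion of the particles then carries
$\mu_{h_t}$ to $\mu_{h_{t+1}}$.

$(1\Longrightarrow2)$: For a finite configuration $\bb$, let
$\theta_\bb(\ba)$ be the symmetric difference of $\ba$ and $\bb$. If
$\bb=\{\xi\}$, then the measure $E\mapsto\mu(\theta_\bb E)$ has a continuous
positive density with respect to $\mu$. This density is $e^{-\delta_\xi}$
where $\xi$ is empty, and $e^{\delta_\xi}$ where it is occupied. By the chain
rule there is such a density for every finite $\bb$. Hence $\mu$ has full
support, and the continuous density is unique.

Let $e^{-H_0(\bb)}$ be its value at the vacuum. For any enumeration
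$\bb=\{\xi_1,\ldots,\xi_m\}$,
\begin{equation}\label{energy}
H_0(\bb)=\sum_{i=1}^m\delta_{\xi_i}\bigl(\{\xi_1,\ldots,\xi_{i-1}\}\bigr).
\end{equation}
By (\ref{quasi}), $H_0$ satisfies {\bf(L2)}. Also, if $E_n$ is any sequence of
open neighbourhoods shrinking to the vacuum, then
$e^{-H_0(\bb)}=\lim_n\mu(\theta_\bb E_n)/\mu(E_n)$.

The map $\G=\F^p$ is a homeomorphism fixing the vacuum, so $\G E_n$ is another
such sequence. For large $n$, every particle of a configuration in $E_n$ is
far from $\bb$, so $\G\circ\theta_\bb=\theta_{\G\bb}\circ\G$ on $E_n$. Since
$\G$ preserves $\mu$,
\[
e^{-H_0(\G\bb)}
=\lim_n\frac{\mu(\theta_{\G\bb}\G E_n)}{\mu(\G E_n)}
=\lim_n\frac{\mu(\G\theta_\bb E_n)}{\mu(\G E_n)}
=\lim_n\frac{\mu(\theta_\bb E_n)}{\mu(E_n)}
=e^{-H_0(\bb)} .
\]
By Example \ref{ex:laws}(b), $H_0$ extends to a conservation law with period
$p$. By Theorem \ref{main} it is linear, given by a solution $(h_t)$ of
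(\ref{linear}). Now (\ref{energy}) shows that $\delta_\xi=h_0(\xi)$ on finite
configurations. These are dense, so $\delta_\xi$ is constant. Thus each
channel is independent of all the others, and $\mu=\mu_{h_0}$. Finally, $h_0$
is bounded, and $h_t(z,v)=h_0(z-tv,v)$.
\end{proof}

For a reversible FHP gas, Corollary \ref{fhp} now gives the complete list. The
stationary Gibbs measures are the three-parameter family $\mu_h$ with
$h(z,v)=\alpha+\beta\cdot v$. The time-periodic Gibbs measures form a
six-parameter family, and each has period $1$ or $2$.

\section{Conclusion}

In \S\ref{S:complete}, we showed that the finite configurations of any MPCA
are described by molecules and their reactions. In \S\ref{S:flocks} and
\S\ref{S:shatter}, we worked out enough of this chemistry for lattice gases to
find all their conservation laws (\S\ref{S:class}, \S\ref{S:FHP}) and all
their Gibbs equilibria (\S\ref{S:Gibbs}).

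Theorem \ref{main} does not cover degenerate gases. These have a velocity
whose binary collisions are all collinear, and they cannot conserve kinetic
energy. Does the conclusion still hold for them? For gases with several
species, Theorem \ref{complete} and Corollary \ref{chem} apply, but molecules
may have internal structure. When can such molecules be shattered?

Finally, we have not proved a hydrodynamic limit, and our results do not show
that a lattice gas approaches equilibrium. They identify the only Gibbs
equilibria it could approach. A natural next step concerns conserved
quantities whose densities are merely square-integrable with respect to a
Fermi--Dirac measure. Such a quantity need not be defined on finite
configurations, so scattering in the vacuum does not detect it. Must it still
be linear?

\end{document}
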